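\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,mathrsfs}

\def\<{\langle}\def\>{\rangle}
\def\Tr{\operatorname{Tr}}
\def\spc#1{\mathcal{#1}}
\def\map#1{{\mathscr{#1}}}
\def\qed{$\,\blacksquare$\par\medskip}
\def\Proof{\medskip\par\noindent{\bf Proof. }}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Distributed quantum information becomes classical at rate $1/M$,\\
however large the systems of the $M$ users}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A channel that distributes an $n$-dimensional system symmetrically among $M$ users acts on any $k$
of them as a measure-and-prepare channel, up to a diamond-norm error
$\min\{2(n+1)^2/m,\sqrt{(n-1)/m}\}$, where $m=\lfloor M/k\rfloor$. The dimension of the users'
systems plays no role. Earlier bounds of order $1/M$ grew with that dimension, and earlier bounds
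free of it decayed only as $1/\sqrt M$. The rate $k/M$ is optimal for every $n\geq2$, and
$M=\Theta(nk)$ users are necessary and sufficient to guarantee a fixed accuracy. If the channel has
no symmetry, one measurement still serves all the users, and the sum of their errors is bounded
independently of their number.
\end{abstract}
\maketitle

An unknown quantum state cannot be copied \cite{WZ}, and the more receivers share it, the less
quantum is what each of them gets. With infinitely many equivalent receivers, the channel seen by
one of them can be simulated by measuring the input and preparing a state that depends on the outcome
\cite{BaeAcin}. Chiribella and D'Ariano \cite{CD} made this quantitative by means of the finite de
Finetti theorem \cite{CKMR}. If $M$ users hold systems of dimension $d$, any $k$ of them can be served
classically with error ${\mathcal O}(kd^2/M)$. The bound $2kd^2/M$ was later established in diamond
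norm \cite{Chiribella}. Related results of order $1/M$ for states \cite{NOP,YBD,ZB} also depend
on $d$.

This dependence is a serious restriction when a small system spreads into large ones, as in quantum
Darwinism \cite{Zurek}, where each user holds a fragment of an environment. Brand\~ao, Piani and
Horodecki \cite{BPH} showed that $d$ can be traded for the dimension $n$ of the input, at the price
of a slower decay. The sharper theorem of Qi and Ranard \cite{QR} gives, for symmetric channels, a
diamond-norm error ${\mathcal O}(n^{5/2}\sqrt{k\ln n/M})$. For states, the recent work of Jeronimo,
Wu and Xu \cite[Theorem 1.4]{JWX} implies that an $M$-extendible state is within $\sqrt{(n-1)/M}$ of
a separable one in trace norm, $n$ being the dimension of the party that is not extended. To our
knowledge, no bound independent of $d$ has been shown to decay faster than $M^{-1/2}$, for either
states or channels.

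In this letter we obtain the rate $1/M$ with no dependence on $d$. The error for $k$ users is
${\mathcal O}(n^2k/M)$ in diamond norm. It is also ${\mathcal O}(\sqrt{nk/M})$, which reduces the
number of users needed for a fixed accuracy from ${\mathcal O}(kn^5\ln n)$ to ${\mathcal O}(kn)$. We
show that both the rate $k/M$ and the threshold $kn$ are optimal, and that the factor $d^2$ of
Ref.~\cite{CD} cannot be improved unless the input is restricted. We then remove the symmetry
assumption, and derive a linear monogamy inequality for entanglement.

Let $\map E$ be a channel from $\spc H_{in}$, of dimension $n$, to $\spc H^{\otimes M}$, with
$d=\dim\spc H$ finite but arbitrary. As in Ref.~\cite{CD}, we call $\map E$ an \emph{SDI-channel}
(for symmetric distribution of information) if all its output states are permutation invariant. Every
group of $k$ users then sees the same channel $\map E^{(k)}=\Tr_{M-k}\circ\,\map E$. We compare it
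with the measure-and-prepare channels
\begin{equation}\label{MP}
\map C(\rho)=\sum_i\Tr[P_i\rho]\,\sigma_i ,
\end{equation}
where $\{P_i\}$ is a measurement on $\spc H_{in}$ and the $\sigma_i$ are states on
$\spc H^{\otimes k}$, and we set
\begin{equation}
\epsilon_k(\map E)=\min_{\map C}\|\map E^{(k)}-\map C\|_\diamond .
\end{equation}
A test that uses the channel once, possibly with a reference system entangled with the input,
distinguishes $\map E^{(k)}$ from the best $\map C$ with error probability at least
$1/2-\epsilon_k/4$.

Let $A$ be a copy of $\spc H_{in}$ and $|\Gamma\>=\sum_x|x\>|x\>$. The Choi operator of a map
$\Delta$ is $J(\Delta)=({\rm id}_A\otimes\Delta)(|\Gamma\>\<\Gamma|)$. Up to an isometry on the
reference, every pure input has the form $\sqrt\rho\,|\Gamma\>$, with $\rho$ a state on $A$ (identity
factors are omitted throughout). Hence, for a difference $\Delta$ of channels \cite{Watrous},
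\begin{align}
\|\Delta\|_\diamond&=\max_\rho\|\sqrt\rho\,J(\Delta)\sqrt\rho\|_1,\label{diamond}\\
\|\sqrt\rho\,J(\Delta)\sqrt\rho\|_1&=\max_{-\rho\leq V\leq\rho}\Tr[VJ(\Delta)].\label{tester}
\end{align}
The operators $V$ in Eq.~\eqref{tester} are exactly those of the form $\sqrt\rho\,W\sqrt\rho$, with
$W$ Hermitian and $\|W\|\leq1$.

By duality, the approximation of channels will reduce to a question about Hamiltonians of the form
\begin{equation}\label{star}
H=H_0+\sum_{j=1}^mW_j
\end{equation}
on $A\otimes B_1\otimes\dots\otimes B_m$. Here $H_0$ is any Hermitian operator on $A$, $W_j$ is
Hermitian on $A\otimes B_j$, and the $B_j$ have arbitrary finite dimensions. Let $\lambda(H)$ be the
lowest eigenvalue of $H$, and $e(H)$ its lowest expectation value on unit product vectors
$a\otimes u_1\otimes\dots\otimes u_m$. We need to bound $e(H)-\lambda(H)$.

Our starting point is the argmax method of Ref.~\cite{JWX}, which selects the product vector with the
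largest overlap with an eigenvector and uses the optimality conditions there. On its own, the method
leaves a gap of order $\sqrt m$. The new idea is to measure the overlap in a metric on $A$ given by
the mean-field energy itself. The couplings responsible for the factor $\sqrt m$ can be large only
where this energy is large, and in the new metric they are bounded uniformly in $m$. The result
resembles the sharp G\aa rding inequality for matrix-valued symbols \cite{LN}, with a constant that
is independent of the dimension of the phase space.

\begin{lemma}\label{lem:main}
Suppose that, for every $j$ and every unit vector $a\in A$, the eigenvalues of the operator
$\<a|W_j|a\>$ on $B_j$ lie in an interval of length $1$. Then
\begin{equation}
e(H)-\lambda(H)\leq(n+1)^2 .
\end{equation}
\end{lemma}

\Proof Add a constant to $H_0$ so that $e(H)=0$. Let $\Psi\neq0$ be a ground state,
$H\Psi=-c\Psi$. We may assume $c>0$. For a product $u=u_1\otimes\dots\otimes u_m$ of unit vectors,
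define a vector in $A$ and an operator on $A$ by
\begin{equation}
f(u)=\<u|\Psi\>,\qquad S(u)=\<u|H|u\>+c .
\end{equation}
Since $e(H)=0$, we have $S(u)\geq c$. We first derive three relations that hold at every $u$,
writing $f$ and $S$ for $f(u)$ and $S(u)$.

The first is the eigenvalue equation. Let $T=\bigoplus_ju_j^\perp$, where $u_j^\perp$ is the
orthogonal complement of $u_j$ in $B_j$. For $v=(v_1,\dots,v_m)\in T$ put
$\hat v=\sum_ju_1\otimes\dots\otimes v_j\otimes\dots\otimes u_m$. The map $v\mapsto\hat v$ is an
isometry whose range $\hat T$ is orthogonal to $u$. Define
\begin{equation}
\begin{split}
L(v)&=\<u|H|\hat v\>=\sum_j\<u_j|W_j|v_j\>,\\
D(v)&=\<\hat v|\Psi\>.
\end{split}
\end{equation}
Thus $L(v)$ is an operator on $A$, linear in $v$, and $D(v)$ is a vector in $A$, antilinear in $v$.
Each term of $H$ acts on at most one $B_j$, so $H$ maps $A\otimes u$ into
$A\otimes(\mathbb Cu\oplus\hat T)$. Therefore $\<u|(H+c)|\Psi\>=0$ reads
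\begin{equation}\label{eigen}
Sf=-\sum_\alpha L(v^\alpha)D(v^\alpha)
\end{equation}
for any orthonormal basis $\{v^\alpha\}$ of $T$.

The second relation bounds $L=L(v)$ for a unit vector $v\in T$. For $t\in\mathbb C$ consider
\begin{equation*}
X_j=|u_j\>\<u_j|+t|v_j\>\<u_j|+\bar t\,|u_j\>\<v_j| .
\end{equation*}
If $tv_j\neq0$, the nonzero eigenvalues of $X_j$ are $1+\eta_j$ and $-\eta_j$, where $\eta_j>0$
solves $\eta_j(1+\eta_j)=|t|^2\|v_j\|^2$. Otherwise $X_j$ is a pure state, and we put $\eta_j=0$. In
both cases
\begin{equation*}
X_j=|p_j\>\<p_j|+\eta_j\big(|p_j\>\<p_j|-|q_j\>\<q_j|\big)
\end{equation*}
for some unit vectors $p_j,q_j$, and $\sum_j\eta_j\leq|t|^2$. Let $p=p_1\otimes\dots\otimes p_m$.
For a unit vector $a\in A$, the hypothesis on $W_j$ gives
\begin{align*}
&\<a|(S-c+tL+\bar tL^\dagger)|a\>\\
&\qquad=\<a|H_0|a\>+\sum_j\Tr\big[\<a|W_j|a\>X_j\big]\\
&\qquad\geq\<a\otimes p|H|a\otimes p\>-\sum_j\eta_j\ \geq\ -|t|^2 .
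\end{align*}
Hence $S+tL+\bar tL^\dagger\geq0$ whenever $|t|^2=c$. Put $K=S^{-1/2}LS^{-1/2}$. The choices
$t=\pm\sqrt c$ and $t=\pm i\sqrt c$ show that $\|K+K^\dagger\|$ and $\|K-K^\dagger\|$ are both at
most $1/\sqrt c$, whence
\begin{equation}\label{coupling}
\|S^{-1/2}L(v)S^{-1/2}\|\leq1/\sqrt c .
\end{equation}

The third relation is a Taylor expansion. For a unit vector $v\in T$, let $u(t)$ be the product of
the unit vectors $(u_j+tv_j)/\sqrt{1+|t|^2\|v_j\|^2}$. With $L=L(v)$ and $D=D(v)$, up to terms
${\mathcal O}(|t|^3)$ one has
\begin{align}
f(u(t))&=(1-|t|^2/2)f+\bar t\,D+\bar t^{\,2}D',\label{expf}\\
S(u(t))&=S+tL+\bar tL^\dagger+|t|^2Q.\label{expS}
\end{align}
Here $D'\in A$ does not depend on $t$, and
\begin{equation*}
Q=\sum_j\big(\<v_j|W_j|v_j\>-\|v_j\|^2\<u_j|W_j|u_j\>\big).
\end{equation*}
The hypothesis on $W_j$ gives $Q\geq-\sum_j\|v_j\|^2=-1$.

Now choose $u$ to maximize the weighted overlap
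\begin{equation}
G(u)=\<f(u)|S(u)|f(u)\> .
\end{equation}
The maximum exists by compactness, and it is positive because product vectors span
$B_1\otimes\dots\otimes B_m$. Rescale $\Psi$ so that it equals $1$. Then $\|S^{1/2}f\|=1$ and
$\|f\|^2\leq1/c$. By Eqs.~\eqref{expf} and \eqref{expS}, the average of $G(u(t))$ over the phase of
$t$ is
\begin{equation*}
1+|t|^2\big(\<D|S|D\>+2\,{\rm Re}\<f|L|D\>+\<f|Q|f\>-1\big)
\end{equation*}
up to ${\mathcal O}(|t|^3)$. This average cannot exceed $1$, and $\<f|Q|f\>\geq-1/c$. Therefore, for
every unit vector $v\in T$,
\begin{equation}\label{second}
\<D|S|D\>+2\,{\rm Re}\<f|L|D\>\leq1+1/c .
\end{equation}

The map $v\mapsto D(v)$ takes values in $A$, so its kernel has codimension $r\leq n$. Choose the
basis of $T$ so that $D(v^\alpha)=0$ for $\alpha>r$, and write $L_\alpha=L(v^\alpha)$,
$D_\alpha=D(v^\alpha)$. The scalar product of Eq.~\eqref{eigen} with $f$ is
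\begin{equation}\label{minusone}
\sum_{\alpha=1}^r\<f|L_\alpha|D_\alpha\>=-1 .
\end{equation}
Summing Eq.~\eqref{second} over $v^1,\dots,v^r$ and using Eq.~\eqref{minusone}, we get
\begin{equation}\label{sumD}
\sum_{\alpha=1}^r\|S^{1/2}D_\alpha\|^2\leq n+2+n/c .
\end{equation}
Eqs.~\eqref{minusone}, \eqref{coupling} and \eqref{sumD}, with the Cauchy--Schwarz inequality, now
give
\begin{equation*}
1\leq\frac1{\sqrt c}\sum_{\alpha=1}^r\|S^{1/2}D_\alpha\|\leq\sqrt{\frac{n(n+2+n/c)}c}.
\end{equation*}
Thus $c\leq n^2+2n+n^2/c$. Either $c\leq n^2$, or the last term is less than $1$. In both cases
$c\leq(n+1)^2$. \qed

When $m$ is small compared with $n^3$, the unweighted overlap does better. The next lemma is in
essence the estimate of Ref.~\cite{JWX}. We include a proof because we need an arbitrary $H_0$ and
unequal terms $W_j$.

\begin{lemma}\label{lem:sqrt}
If $\|W_j\|\leq1$ for all $j$, then $e(H)-\lambda(H)\leq\sqrt{(n-1)m}$.
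\end{lemma}

\Proof Keep the notation above. Eqs.~\eqref{eigen} and \eqref{expf} did not use the hypothesis of
Lemma~\ref{lem:main}. Choose $u$ to maximize $\|f(u)\|$, and rescale $\Psi$ so that $\|f\|=1$. By
Eq.~\eqref{expf}, maximality gives $\<f|D(v)\>=0$ at first order, and $\|D(v)\|\leq\|v\|$ at second
order after averaging over the phase of $t$. Hence $D$ is a contraction of rank at most $n-1$, and
$\sum_\alpha\|D(v^\alpha)\|^2\leq n-1$ in every orthonormal basis. Take a basis of $T$ made of bases
of the spaces $u_j^\perp$, and put $\delta_j=\sum_{v^\alpha\in u_j^\perp}D(v^\alpha)\otimes
v^\alpha$. Then $\sum_j\|\delta_j\|^2\leq n-1$, and Eq.~\eqref{eigen} gives
\begin{equation*}
c\leq\<f|S|f\>=-\sum_j\<f\otimes u_j|W_j|\delta_j\>\leq\sum_j\|\delta_j\| .
\end{equation*}
The last sum is at most $\sqrt{(n-1)m}$. \qed

For $\|W_j\|\leq1$, Lemma~\ref{lem:main} applies to $H/2$. The two lemmas together then read
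\begin{equation}\label{kappa}
e(H)-\lambda(H)\leq\kappa_m:=\min\big\{2(n+1)^2,\sqrt{(n-1)m}\big\}.
\end{equation}
This bound does not depend on $H_0$. We can therefore use $H_0$ as a Lagrange multiplier for the
normalization of the measurement, and pass to channels without losing any factor of $n$. Call a
channel from $\spc H_{in}$ to $B_1\otimes\dots\otimes B_m$ \emph{classical} if it has the form
\begin{equation}\label{classical}
\map C(\rho)=\sum_i\Tr[P_i\rho]\,\sigma_{i,1}\otimes\dots\otimes\sigma_{i,m}.
\end{equation}
The Choi operators of these channels are the fully separable operators whose marginal on $A$ is the
identity, so they form a compact convex set. The case $m=1$ is Eq.~\eqref{MP} \cite{HSR}. A
subscript $j$ on a channel denotes its restriction to the output $B_j$.

\begin{lemma}\label{lem:channel}
Let $\map F$ be any channel from $\spc H_{in}$ to $B_1\otimes\dots\otimes B_m$, let $\rho$ be a
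state on $A$, and let $V_j$ be operators on $A\otimes B_j$ with $-\rho\leq V_j\leq\rho$. There is a
classical channel $\map C$ such that
\begin{equation}\label{onetest}
\sum_j\Tr[V_j\,J(\map C_j-\map F_j)]\leq\kappa_m .
\end{equation}
\end{lemma}

\Proof Write $V_j=\sqrt\rho\,W_j\sqrt\rho$ with $W_j$ Hermitian and $\|W_j\|\leq1$, and let
$W=\sum_jW_j$. The state $\omega=\sqrt\rho\,J(\map F)\sqrt\rho$ has marginal $\omega_A=\rho$. Let
$\sigma$ range over the fully separable states. Since this set is compact and convex, the minimax
theorem \cite{Sion} gives
\begin{align*}
\min_{\sigma:\,\sigma_A=\rho}\Tr[W\sigma]
&=\min_\sigma\sup_{H_0}\big\{\Tr[(H_0+W)\sigma]-\Tr[H_0\rho]\big\}\\
&=\sup_{H_0}\big\{e(H_0+W)-\Tr[H_0\rho]\big\}\\
&\leq\Tr[W\omega]+\kappa_m .
\end{align*}
The last step uses Eq.~\eqref{kappa} and $\lambda(H_0+W)\leq\Tr[(H_0+W)\omega]$. Write a minimizer
as $\sigma=\sum_i\tau_i\otimes\sigma_{i,1}\otimes\dots\otimes\sigma_{i,m}$, with $\tau_i\geq0$ and
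$\sum_i\tau_i=\rho$. Define a measurement by $P_i^T=\rho^{-1/2}\tau_i\rho^{-1/2}$, with the inverse
taken on the support of $\rho$. Complete it with an outcome $0$, for which $P_0^T$ projects on the
kernel of $\rho$ and any product state is prepared. The channel \eqref{classical} then satisfies
$\sqrt\rho\,J(\map C)\sqrt\rho=\sigma$, so the left-hand side of Eq.~\eqref{onetest} equals
$\Tr[W(\sigma-\omega)]\leq\kappa_m$. \qed

We can now prove the main result.

\begin{theorem}\label{theo:SDI}
Let $\map E$ be an SDI-channel with input dimension $n$, let $1\leq k\leq M$, and let
$m=\lfloor M/k\rfloor$. Whatever the dimension of the users' systems,
\begin{equation}\label{mainbound}
\epsilon_k(\map E)\leq\min\left\{\frac{2(n+1)^2}m,\ \sqrt{\frac{n-1}m}\right\}.
\end{equation}
\end{theorem}

\Proof By Eqs.~\eqref{diamond} and \eqref{tester},
\begin{equation*}
\epsilon_k(\map E)=\min_{\map C}\max_{(\rho,V)}\Tr[V J(\map C-\map E^{(k)})].
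\end{equation*}
The pairs $(\rho,V)$ with $-\rho\leq V\leq\rho$ form a compact convex set, and the function is
affine in each of its two arguments. We can thus exchange minimum and maximum, and fix $(\rho,V)$.
Form $m$ disjoint groups $B_1,\dots,B_m$ of $k$ users and discard the remaining users. This gives a
channel $\map F$ with $\map F_j=\map E^{(k)}$ for all $j$. Let $\map C$ be the classical channel
given by Lemma~\ref{lem:channel} with $V_j=V$. The average $\bar{\map C}=\frac1m\sum_j\map C_j$ has
the form \eqref{MP}, and $\Tr[VJ(\bar{\map C}-\map E^{(k)})]\leq\kappa_m/m$. \qed

For $k=1$ the approximation has the form considered in Ref.~\cite{CD}. It is the restriction of
\begin{equation}\label{iid}
\widetilde{\map E}(\rho)=\sum_i\Tr[P_i\rho]\,\sigma_i^{\otimes M},
\end{equation}
in which the outcome is announced and all users prepare the same state. For instance, when one qubit
is distributed, the error per user is at most $\min\{18/M,1/\sqrt M\}$, even if every user holds a
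macroscopic system. Theorem~\ref{theo:SDI} also holds for infinite-dimensional $\spc H$, with an
infimum in the definition of $\epsilon_k$. Indeed, since the input is finite-dimensional, $\map E$
is a diamond-norm limit of SDI-channels obtained by truncating the system of each user.

For $k\geq2$, the states $\sigma_i$ in Eq.~\eqref{MP} may be entangled within the group. Any bound
independent of $d$ must allow this. If $\map E$ ignores its input and prepares the antisymmetric
state of $M$ systems of dimension $M$, the state of two users is at distance at least $1$ from all
separable states \cite{CKMR}. Such entanglement is unrelated to the input. If the form \eqref{iid}
is required, one can use Theorem 1.3 of Ref.~\cite{JWX}. It states that, for $2\leq k\leq l$, the
$k$-site marginal of a permutation-invariant state of $l$ systems is within $8k\sqrt{d^2-1}/l$ of a
mixture of tensor powers in trace norm. Apply Theorem~\ref{theo:SDI} to groups of $l\leq M$ users,
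symmetrize the prepared states, which cannot increase the error, and replace their $k$-site marginals
by such mixtures. Including the label of the mixture in the outcome gives a channel \eqref{iid} with
\begin{equation}
\|\map E^{(k)}-\widetilde{\map E}^{(k)}\|_\diamond\leq
\sqrt{\frac{n-1}{\lfloor M/l\rfloor}}+\frac{8kd}l .
\end{equation}
Hence $M\gg knd$ users suffice, which improves on $M\gg kd^2$ when $n\ll d$.

We next turn to optimality. Part (a) below combines the antisymmetric state with blank outputs, a
device used in Ref.~\cite{SO}. Its case $k=1$ also follows from the known extendibility of Werner
states \cite{JV}. Part (b) extends the bound on pure-state estimation \cite{BM}, which is the case
$r=1$.

\begin{theorem}\label{theo:lower}
(a) For all $n\geq2$ and $1\leq k\leq M$, there is an SDI-channel with input dimension $n$ and
$d=n+1$ such that
\begin{equation}\label{lowern}
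\epsilon_k(\map E)\geq1-e^{-k(n-1)/M}.
\end{equation}
(b) For $1\leq r<d$ and $M$ a multiple of $r$, there is an SDI-channel with users of dimension $d$
such that
\begin{equation}\label{lowerd}
\epsilon_1(\map E)\geq\frac{2r(d-r)}{M+rd}.
\end{equation}
\end{theorem}

\Proof (a) The antisymmetric state of $n$ systems of dimension $n$ has maximally mixed one-site
marginals. It is therefore the normalized Choi operator of a channel with $n-1$ output systems. Give
these systems to $\min\{n-1,M\}$ distinct users chosen at random, and discard any surplus. Give every
other user a blank state orthogonal to $\mathbb C^n$. This defines an SDI-channel. Feed it with half
of a maximally entangled state, and consider the following observable on the reference and $k$ users.
It equals $0$ if all $k$ systems are blank, and otherwise it is the swap of the reference with the
first nonblank system. Its norm is $1$. Its expectation value is nonnegative on states that are
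separable between the reference and the group, and hence for every channel \eqref{MP}. For
$\map E^{(k)}$ the expectation value is $-p$, where $p$ is the probability that the group holds a
nonblank system. Thus $\epsilon_k\geq p$. If $n-1\geq M$ then $p=1$. Otherwise
$p\geq1-[1-(n-1)/M]^k$, and Eq.~\eqref{lowern} follows.

(b) Let $M=rs$. For a projector $\Pi$ of rank $r$ on $\spc H$, let $|\Pi\>\in\spc H^{\otimes M}$ be
the $s$th tensor power of the antisymmetric state of $r$ particles in the range of $\Pi$. These
vectors span an irreducible representation $\spc V$ of $U(d)$ with highest weight
$(s,\dots,s,0,\dots,0)$, where $s$ occurs $r$ times. Take $\spc H_{in}=\spc V$, and let $\map E$
permute the $M$ systems at random. Then $\map E^{(1)}(|\Pi\>\<\Pi|)=\Pi/r$. For a unit vector $\phi$
in the range of $\Pi$, the vector $|\Pi\>\otimes\phi$ is a rotated highest weight vector of the
irreducible subspace $\spc V'\subset\spc V\otimes\spc H$ with highest weight
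$(s+1,s,\dots,s,0,\dots,0)$. By Schur's lemma, the Haar average of $|\Pi\>\<\Pi|\otimes\Pi$ is
$r/\dim\spc V'$ times the projector on $\spc V'$. Since $\sum_i\Tr[P_i\otimes\sigma_i]=\dim\spc V$,
every channel \eqref{MP} obeys
\begin{equation*}
\int{\rm d}\Pi\,\Tr\big[\Pi\,\map C(|\Pi\>\<\Pi|)\big]\leq\frac{r\dim\spc V}{\dim\spc V'}
=\frac{s+r}{s+d}.
\end{equation*}
The equality follows from Weyl's dimension formula, which gives
\begin{equation*}
\frac{\dim\spc V'}{\dim\spc V}=\prod_{j=2}^r\frac j{j-1}\prod_{j=r+1}^d\frac{s+j}{s+j-1}.
\end{equation*}
Hence, for some $\Pi$, the state $\map C(|\Pi\>\<\Pi|)$ has weight at least $(d-r)/(s+d)$ outside
the support of $\Pi/r$. The trace-norm distance between the two states is at least twice this weight,
which is Eq.~\eqref{lowerd}. \qed

By Eqs.~\eqref{mainbound} and \eqref{lowern}, the worst error over all output dimensions is
$\Theta(k/M)$ for each fixed $n\geq2$. Moreover, an accuracy $\epsilon\in(0,1)$ is guaranteed once
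$\lfloor M/k\rfloor\geq(n-1)/\epsilon^2$, and it can fail if $M<k(n-1)/\ln[1/(1-\epsilon)]$. At
fixed accuracy the threshold is therefore $M=\Theta(nk)$. For even $d$ and $r=d/2$, the bound
\eqref{lowerd} equals $d^2/(2M+d^2)$. The order $d^2/M$ of Ref.~\cite{CD} is thus the best possible
for unrestricted inputs, although for states it has been lowered to $d/M$ \cite{JWX}.

None of the lemmas used permutation invariance. For a general channel, a few users may receive
quantum information intact, but the total error remains bounded.

\begin{theorem}\label{theo:general}
For any channel $\map E$ from an $n$-dimensional input to $B_1\otimes\dots\otimes B_M$ there is a
classical channel $\map C$ such that, for every joint state $\psi$ of the input and a reference,
\begin{equation}\label{sumrule}
\sum_{j=1}^M\big\|[{\rm id}\otimes(\map E_j-\map C_j)](\psi)\big\|_1\leq\kappa_M\leq2(n+1)^2 .
\end{equation}
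In particular, $\sum_j\|\map E_j-\map C_j\|_\diamond\leq2n(n+1)^2$.
\end{theorem}

\Proof By convexity it is enough to consider pure $\psi$. By Eq.~\eqref{tester}, the maximum over
$\psi$ of the left-hand side of Eq.~\eqref{sumrule} is the maximum of
$\sum_j\Tr[V_jJ(\map C_j-\map E_j)]$ over the tuples $(\rho,V_1,\dots,V_M)$ with
$-\rho\leq V_j\leq\rho$. These form a compact convex set. We can again exchange this maximum with
the minimum over $\map C$, and Lemma~\ref{lem:channel} gives Eq.~\eqref{sumrule}. For the last claim,
take $\psi=|\Gamma\>\<\Gamma|/n$ and note that Eq.~\eqref{diamond} implies
$\|\Delta\|_\diamond\leq\|J(\Delta)\|_1$. \qed

It follows that all but at most $2n(n+1)^2/\epsilon$ fragments of an arbitrary environment are
served, within diamond-norm error $\epsilon$, by one and the same measurement on the system. The
corresponding number in Ref.~\cite{QR} is ${\mathcal O}(n^5\ln n/\epsilon^2)$. The same conclusion
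holds for any fixed partition of the fragments into groups. Ref.~\cite{QR} also treats all
overlapping groups with a single measurement, which Theorem~\ref{theo:general} does not do.

Lemma~\ref{lem:main} also limits the sharing of entanglement. The robustness $R(\omega)$ of a
bipartite state \cite{VT} is the least $x\geq0$ such that $\omega=(1+x)\sigma-x\tau$ with separable
states $\sigma$ and $\tau$. It equals the maximum of $-\Tr[W\omega]$ over the Hermitian $W$ whose
expectation values on product states lie in $[0,1]$ \cite{Brandao}. Given any state $\omega$ on
$A\otimes B_1\otimes\dots\otimes B_M$, choose an optimal $W_j$ for each marginal $\omega_{AB_j}$.
Then $H=\sum_jW_j$ satisfies the hypothesis of Lemma~\ref{lem:main} and has $e(H)\geq0$. Hence
\begin{equation}\label{monogamy}
\sum_{j=1}^MR(\omega_{AB_j})\leq(n+1)^2 .
\end{equation}
By contrast, quadratic monogamy relations, such as that for the concurrence \cite{CKW}, allow the
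plain sum to grow as $\sqrt M$. Eq.~\eqref{monogamy} implies that every $M$-extendible state has
robustness at most $(n+1)^2/M$. The hierarchy of symmetric extensions \cite{DPS} therefore converges
at rate $1/M$ uniformly in the dimension of the extended party.

In conclusion, the dimension of the source is enough to guarantee that distributed quantum
information becomes classical at rate $k/M$. This rate is optimal, and so is the number $\Theta(nk)$
of users at which a fixed accuracy is reached. Two questions remain open. The best coefficient of
$k/M$ lies between order $n$ and order $n^2$, and we have not determined it. Also, our measurement
comes from a minimax argument, whereas that of Ref.~\cite{CD} is explicit, and it would be useful to
have a direct construction with the same accuracy.

\end{document}
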